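\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Noise stability and polynomial recurrence]{Noise stability and polynomial recurrence along finite sumsets}
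\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the density polynomial Hales--Jewett conjecture, in every degree and for every alphabet, for uniformly noise stable events in Gaussian space or in the Boolean cube. No restriction is placed on the number of variables. We deduce that in any system built by compact extensions, Gaussian extensions and inverse limits, the polynomial multiple return times of a set of positive measure meet every sumset with sufficiently many generators. This answers a question of Bergelson for these systems, which include all Gaussian systems and all ergodic distal systems.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Finite sumsets and return times}
A set of integers is an $S_r^*$-set, or $\mathrm{IP}_r^*$-set, if it contains a nonempty subsum of any $r$ distinct positive integers. Host and Kra~\cite{HK} showed that this forces nilpotent structure: an $S_{r+1}^*$-set is a strongly piecewise $r$-step nil-Bohr$_0$-set. Conversely, every nil-Bohr$_0$-set is an $S_r^*$-set for some $r$~\cite{BLnil}, and the sharper converse proposed in~\cite{HK} was recently proved by Cao and Zhao~\cite{CZ}.

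Much less is understood about which sets of recurrence times have this property. Those in Szemer\'edi's theorem do~\cite{FK}. Those in the polynomial Szemer\'edi theorem meet every \emph{infinite} sumset~\cite{BM}, and Bergelson asked whether they are $S_r^*$-sets for some $r$. For a single transformation, this holds after adjoining a set of zero density (see~\cite{BZ}). Without the exceptional set it is posed as an open problem in~\cite{Fa}, even for single recurrence. Zelada~\cite{Z1} used Gaussian systems to show that the corresponding statement for large intersections is false for every nonlinear polynomial. He also showed~\cite{Z2} that the Hilbert space positivity behind the usual proofs of polynomial recurrence fails in general.

A positive answer would follow~\cite{BZ} from the density polynomial Hales--Jewett conjecture~\cite{B}. As with the linear theorem~\cite{FK2}, the conjecture can be phrased in terms of events. If an event of probability at least $\delta$ is attached to every word, then some polynomial combinatorial line should carry events that occur simultaneously, with probability bounded from below.

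\subsection{Noise stable events}
Our main result (Theorem~\ref{th:main}) is that the conjecture holds when the events are uniformly noise stable, in the sense of Benjamini, Kalai and Schramm~\cite{BKS}. This covers weighted majorities and other polynomial threshold events of bounded degree, sets of bounded Gaussian surface area, and arbitrary rotations of an arbitrary measurable subset of Gaussian space. As a consequence, Bergelson's question has a positive answer for all towers of compact and Gaussian extensions (Theorem~\ref{th:returns}).

We do not prove the conjecture, or answer Bergelson's question, in full. However, stable events are the standard means of showing that a coloring theorem has no density version: K\v{r}\'i\v{z}'s example~\cite{Kr} is built from majorities. Theorem~\ref{th:main} shows that no family of such events separates the two polynomial Hales--Jewett statements.

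\subsection{The method}
In Section~\ref{sec:main}, a Ramsey argument and the fourth moment theorem reduce the problem to $k$ jointly Gaussian sequences $Z_1,\dots,Z_k$, whose covariance can be realized on all lines at once. We have to show that they enter any set of positive measure simultaneously. Their covariance may be degenerate, which prevents a direct use of reverse hypercontractivity.

The first step (Section~\ref{sec:common}) shows that the $Z_a$ share a component whose size depends only on the alphabet and the degree. There is no group action here, and so no spectral theorem. We recover characters from the tail of an exchangeable array.

We would then like to condition the $Z_a$ to agree on many coordinates. This distorts their individual laws, and in infinite dimensions the distortion cannot always be repaired (Section~\ref{sec:example}). In Section~\ref{sec:positivity} we identify the only obstruction to repairing it, which is a difference between the traces of two operators. We show that such a difference would yield a finite coloring without monochromatic lines.

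\section{Definitions and statements of results}

\subsection{Words, lines and subspaces}
Fix $d\geq1$ and write $[n]=\{1,\dots,n\}$. For a set $V$ of \emph{vertices}, $E(V)$ denotes the family of nonempty subsets of $V$ of size at most $d$, which we call \emph{cells}. The set of \emph{words} on the alphabet $[k]$ is $W_n=[k]^{E([n])}$.

\begin{definition}
Let $\alpha_1,\dots,\alpha_m\subset[n]$ be disjoint and nonempty, let $\pi$ map each $\alpha_i$ to $i$, and let $w\in W_n$. For $u\in W_m$, define a word of $W_n$ by giving the letter $u_{\pi(e)}$ to each cell $e\subset\bigcup_i\alpha_i$, and the letter $w_e$ to every other cell. The resulting copy of $W_m$ is an \emph{$m$-dimensional subspace}. For $m=1$ it is a \emph{line} $\ell=(\ell(1),\dots,\ell(k))$, with \emph{wildcard} $\alpha_1$.
\end{definition}

A subspace of a subspace is a subspace. The polynomial Hales--Jewett theorem~\cite{BL} states that, for a given number of colors and $n$ large, every coloring of $W_n$ has a monochromatic line. It is usually stated for words indexed by $[n]^d$. One passes between the two forms by associating to a tuple its set of entries.

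\subsection{Stable families}
Let $\Omega=\R^{\N}$, with the standard Gaussian measure $\gamma$. For independent $x,x'$ of law $\gamma$, put $x^{(t)}=\sqrt{1-t}\,x+\sqrt t\,x'$.

\begin{definition}
A family $\CA$ of measurable subsets of $\Omega$ is \emph{stable} if
$$
\lim_{t\to0}\ \sup_{A\in\CA}\PP\bigl(\one_A(x)\neq\one_A(x^{(t)})\bigr)=0 .
$$
\end{definition}

A family that is precompact in $L^1(\gamma)$ is stable. So is the orbit of a set under the orthogonal group of $\ell^2$, which acts on $(\Omega,\gamma)$ and commutes with the noise. A uniformly noise stable family of subsets of Boolean cubes becomes a stable family when each bit is written as the sign of a coordinate. Intersections of boundedly many members of a stable family form a stable family.

\begin{theorem}\label{th:main}
Let $\CA$ be a stable family, let $k,d,m\geq1$ and let $\delta>0$. There exist $n$ and $c>0$ with the following property. If $A_w\in\CA$ and $\gamma(A_w)\geq\delta$ for every $w\in W_n$, then some $m$-dimensional subspace $\CS$ satisfies
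$$
\gamma\Bigl(\bigcap_{w\in\CS}A_w\Bigr)\geq c .
$$
\end{theorem}

The same statement for the family of all measurable sets is the density polynomial Hales--Jewett conjecture.

\subsection{Return times}
A \emph{system} is a measure preserving action $(T^v)_{v\in\Z^l}$ on a Lebesgue probability space. A group $G$ of measure preserving transformations of a Lebesgue space $(F,\nu)$ is \emph{stable} if there is a measure preserving map $\theta\colon\Omega\to F$ such that $\{\theta^{-1}g^{-1}B\colon g\in G\}$ is stable for every measurable $B\subset F$. A \emph{stable extension} of a system $(Y,S)$ is a skew product
$$
T^v(y,z)=(S^vy,\sigma(v,y)z)
$$
on $Y\times F$, with the product measure, whose cocycle $\sigma$ takes values in a stable group. By the preceding examples, extensions by compact homogeneous spaces are stable. So are \emph{Gaussian extensions}, in which $F=\Omega$ and $G$ is the orthogonal group.

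A \emph{stable tower} is a member of the smallest class of systems that contains the one point system and is closed under stable extensions, inverse limits and factors. Every Gaussian system is a stable tower, as is every ergodic measure distal system.

\begin{theorem}\label{th:returns}
Let $(X,\mu,T)$ be a stable tower, let $\mu(A)>0$ and let $k,d\geq1$. There exist $r$ and $c>0$ such that, for all polynomials $p_1,\dots,p_k\colon\Z\to\Z^l$ of degree at most $d$ vanishing at $0$,
$$
\bigl\{n\in\N\colon\mu(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_k(n)}A)\geq c\bigr\}
$$
is an $S_r^*$-set.
\end{theorem}

In particular, the Gaussian systems that defeat large intersections along finite sumsets still have intersections bounded from below. Our proof gives no information on the size of the constants.

\begin{question}
For events of Gaussian surface area at most $1$, what is the order of the best constant $c$ in Theorem~\ref{th:main} as $\delta\to0$?
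\end{question}

\section{Preliminaries}

\subsection{Notation}\label{sec:code}
If $U$ and $V$ are disjoint, a word $s$ on $E(V)$ with the larger alphabet $[k]^{\CP(U)}$ \emph{codes} the letters on those cells of $U\cup V$ that meet $V$: the cell $e\cup e'$, with $e\subset V$ and $e'\subset U$, gets the letter $s_e(e')$.

\subsection{Two coloring lemmas}
The first lemma is a case of the polynomial Graham--Rothschild theorem (compare~\cite{Sh}). We include a proof, which uses Shelah's method of insensitive colorings.

\begin{lemma}\label{lem:ramsey}
Given $k$, $m$ and a number of colors, there exists $n$ such that every coloring of the words and lines of $W_n$ has an $m$-dimensional subspace in which all words have one color and all lines have one color.
\end{lemma}

\begin{proof}
Let $\kappa(w,\emptyset)$ be the color of $w$. For $\alpha\ne\emptyset$, let $\kappa(w,\alpha)$ be the color of the line with wildcard $\alpha$ that agrees with $w$ outside $E(\alpha)$. Take $M$ large, and split $[n]$ into sets $V_1,\dots,V_M$ of rapidly increasing sizes. For $j=M,\dots,1$ in turn, we replace $V_j$ by one vertex $x_j$.

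At stage $j$, the vertices outside $V_j$ form the set
$$
U=V_1\cup\dots\cup V_{j-1}\cup\{x_{j+1},\dots,x_M\}.
$$
Color a code $s$ on $E(V_j)$ by the function $(u,\alpha)\mapsto\kappa((u,s),\alpha)$, where $u\in[k]^{E(U)}$ and $\alpha\subset U$. The alphabet and the number of colors do not depend on $|V_j|$, so there is a monochromatic line. Keep its constant letters and contract its wildcard to $x_j$. Now, whenever $x_j\notin\alpha$, the color $\kappa(w,\alpha)$ is independent of the cells containing $x_j$. Later stages preserve this property.

We end with an $M$-dimensional subspace in which $\kappa(w,\alpha)$ depends only on $\alpha$. For $M$ large, the finite unions theorem gives $m$ disjoint nonempty subsets of $[M]$ all of whose nonempty unions have one color.
\end{proof}

The coloring in the next lemma is that of Straus~\cite{St}.

\begin{lemma}\label{lem:straus}
There exists $n_0=n_0(k,d)$ such that, for any functions $X_1,\dots,X_k\colon W_{n_0}\to\C$, some line $\ell$ satisfies
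$$
\Bigl|\sum_aX_a(\ell(a))-\sum_aX_a(\ell(1))\Bigr|\notin[1/2,2].
$$
\end{lemma}

\begin{proof}
Partition $\C/10\Z[i]$ into finitely many sets of diameter at most $1/(4k)$, and color $w$ by the sets containing $X_1(w),\dots,X_k(w)$. On a monochromatic line, the difference above is within $1/4$ of $10\Z[i]$.
\end{proof}

We choose $n_0$ so that it also serves for all smaller alphabets.

\subsection{Exchangeable arrays}
Suppose that the finitary permutations of $\N$ act on a probability space, preserving the measure, and let $\CI$ be the invariant $\sigma$-algebra. A random variable is \emph{supported by} a finite set $e$ if it is invariant under the permutations fixing $e$ pointwise. If $f$ is supported by $[j]$ and $v$ is a tuple of $j$ distinct vertices, $f_v$ denotes the translate of $f$ by a permutation sending each $i$ to $v_i$.

We use two standard facts (see~\cite{Ka}). Variables supported by disjoint sets are conditionally independent given $\CI$. If $f$ is integrable, the average of $f_v$ over the tuples in $[s]$ converges almost surely to $\E(f\mid\CI)$ as $s\to\infty$.

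\begin{lemma}\label{lem:box}
Let $f$ be bounded, real and supported by $[j]$. Assume that
\begin{equation}\label{eq:box}
\E\prod_{\omega\in\{0,1\}^j}f_{(v_1^{\omega_1},\dots,v_j^{\omega_j})}=0
\end{equation}
when the $2j$ vertices $v_i^0,v_i^1$ are distinct. If each $\Phi_i$ is bounded and supported by a set not containing $i$, then $\E(f\Phi_1\cdots\Phi_j)=0$.
\end{lemma}

\begin{proof}
Take disjoint sets $V_1,\dots,V_j$ of $N$ vertices, avoiding all the supports. Translate by the product of the transpositions $(i\ v_i)$, and average over $v\in V_1\times\dots\times V_j$. The translate of $\Phi_i$ does not depend on $v_i$. Thus $j$ applications of the Cauchy--Schwarz inequality bound $|\E(f\Phi_1\cdots\Phi_j)|^{2^j}$ by a constant times the average of the left side of~\eqref{eq:box} over $v_i^0,v_i^1\in V_i$. This average is $O(1/N)$.
\end{proof}

Now let $(y_e)_{e\in E(\N)}$ be an exchangeable array with values in a finite set. Its \emph{tail} is $\CT=\bigcap_F\sigma(y_e\colon e\notin F)$, where $F$ ranges over the finite sets of cells. Approximating an invariant function by a function of finitely many cells, and moving these cells away, shows that $\CI\subset\CT$ modulo null sets. The following fact belongs to the Aldous--Hoover theory.

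\begin{lemma}\label{lem:tail}
The variables $y_e$ are conditionally independent given $\CT$.
\end{lemma}

\begin{proof}
Let $e=[j]$, let $g$ be real, and put $f=g(y_e)-\E(g(y_e)\mid\CT)$. It suffices to prove that $\E(f\Phi\Psi)=0$ whenever $\Phi$ is a product of functions of the individual $y_{e'}$ with $e'\subsetneq e$, and $\Psi$ is a real function of finitely many $y_{e'}$ with $e'\not\subset e$.

Translate $\Psi$ by permutations that fix $e$ pointwise and send the other vertices involved to infinity. This does not change the expectation, so we can replace $\Psi$ by a weak limit point $\tau$ of these translates. This function is bounded, $\CT$-measurable and supported by $e$. Hence $f'=f\tau$ is supported by $e$ and satisfies $\E(f'\mid\CT)=0$.

Consider the left side of~\eqref{eq:box} for $f'$. Take $v_i^0=i$ and let all the $v_i^1$ tend to infinity. Any weak limit point of the product over $\omega\neq0$ is $\CT$-measurable, so~\eqref{eq:box} holds for $f'$. By Lemma~\ref{lem:box}, $\E(f'\Phi)=0$.
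\end{proof}

\subsection{Review of Wiener chaos}\label{sec:chaos}
Write $H$ for real $\ell^2$, with its basis $(\mathbf e_i)$. Let $L^2(\gamma)=\bigoplus_qH_q$ be the chaos decomposition, in which $H_q$ consists of the multiple integrals $I_q(u)$ of symmetric tensors $u\in H^{\otimes q}$. The indicators of a stable family are uniformly approximated in $L^2$ by their projections on $H_0\oplus\dots\oplus H_q$, as $q\to\infty$. The following results can be found in~\cite{NP}.

\begin{enumerate}
\item[(a)] On $H_0\oplus\dots\oplus H_q$, all $L^p$ norms with $2\leq p<\infty$ are equivalent.
\item[(b)] (Nualart--Peccati.) If $f_n=I_q(u_n)$, $\E f_n^2\to1$, and the contractions $u_n\otimes_ru_n$ tend to $0$ for $0<r<q$, then $\E f_n^4\to3$.
\item[(c)] (Peccati--Tudor.) Let $f_{n,i}\in H_{q_i}$ for $1\leq i\leq N$. If $\E f_{n,i}^2\to1$, $\E f_{n,i}^4\to3$, and the covariance matrices converge, then $(f_{n,i})_i$ converges in law to the centered Gaussian vector with the limiting covariance.
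\end{enumerate}

\section{An inequality for stationary configurations}\label{sec:common}

\begin{definition}
A \emph{configuration} is a $k$-tuple of linear isometries $J_a\colon H\to\CL$ whose ranges span a dense subspace of the Hilbert space $\CL$. It is \emph{stationary} if for every $n$ there are isometries $U_w$, $w\in W_n$, from $H$ into a separable Hilbert space, such that
$$
U_{\ell(a)}^*U_{\ell(b)}=J_a^*J_b\quad\text{for every line $\ell$ and all }a,b\in[k].
$$
\end{definition}

\begin{proposition}\label{prop:common}
There exists $K=K(k,d)$ such that every stationary configuration satisfies
$$
\Bigl\Vert\sum_ah_a\Bigr\Vert\leq K\Bigl\Vert\sum_aJ_ah_a\Bigr\Vert\qquad(h_1,\dots,h_k\in H).
$$
Consequently, there is a bounded operator $\Lambda\colon\CL\to H$ with $\Lambda J_a=I$ for every $a$.
\end{proposition}

The proof occupies the rest of this section. Normalize so that $\sum_a\norm{h_a}^2=1$, and put $\epsilon=\norm{\sum_aJ_ah_a}$. We complexify the Hilbert spaces, with inner products linear in the first variable.

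\subsection{An array of random matrices}
We convert the vectors $U_wh_a$ into a random array by an informationally complete measurement, as in the proof of the quantum de Finetti theorem in~\cite{CFS}. Choose finitely many vectors $t_y\in\C^k$, $y\in Y$, such that the matrices $t_yt_y^*$ sum to the identity and span all $k\times k$ matrices. For $b,c\in[k]$, choose $\phi^{bc}\colon Y\to\C$ with
$$
\sum_y\phi^{bc}(y)\,t_y(s)\overline{t_y(s')}=k\,\one_{s=b,\ s'=c}.
$$
For $y\in Y^{E([n])}$, set
$$
\widehat X_a(y)=|W_n|^{-1/2}\sum_{w\in W_n}\Bigl(\prod_et_{y_e}(w_e)\Bigr)U_wh_a,
\qquad\mu_{ab}(y)=\ip{\widehat X_a(y)}{\widehat X_b(y)}.
$$
Then $(\mu_{ab})$ is a measure with values in the positive semidefinite matrices. For a set $F$ of cells and $u,u'\in[k]^F$, expanding the inner product gives
\begin{equation}\label{eq:measure}
\int\prod_{e\in F}\phi^{u_eu'_e}(y_e)\,d\mu_{ab}
=\E_w\ip{U_{(w,u)}h_a}{U_{(w,u')}h_b},
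\end{equation}
where $w$ is uniform on the cells outside $F$. In the same way, for $z\in\C^k$, the function $\sum_{b,c}z_b\bar z_c\phi^{bc}(y_e)$ has nonnegative $\mu_{aa}$-integral against any nonnegative function of the other cells, since the sum over $y_e$ is a squared norm.

Average $(\mu_{ab})$ over the permutations of $[n]$ and take a subsequential limit of its finite dimensional marginals. This gives an exchangeable matrix measure on $Y^{E(\N)}$, whose trace is a probability measure $\PP$. The density $M$ of the matrix measure with respect to $\PP$ is positive semidefinite, has trace $1$, and is invariant, hence $\CT$-measurable. Write $M_{ab}=\ip{\xi_a}{\xi_b}$, where $\xi_a\in\C^k$ is a measurable function of $M$. Put $\xi=\sum_a\xi_a$ and
$$
\rho_e^{bc}=\E\bigl(\phi^{bc}(y_e)\mid\CT\bigr).
$$
Each matrix $\rho_e$ is bounded, positive semidefinite and supported by $e$.

By Lemma~\ref{lem:tail}, the limit of the left side of~\eqref{eq:measure}, after the averaging, is $\E\bigl(M_{ab}\prod_{e\in F}\rho_e^{u_eu'_e}\bigr)$. Since the $U_w$ are isometries,
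\begin{equation}\label{eq:diag}
\E\norm\xi^2=\Bigl\Vert\sum_ah_a\Bigr\Vert^2,\qquad
\E\prod_{e\in F}\rho_e^{u_eu_e}=1 .
\end{equation}
Also $\norm{\sum_bU_{\ell(b)}h_b}=\epsilon$ on every line. Hence, for finite sets $\emptyset\neq\alpha\subset V$ and a letter $a$,
\begin{equation}\label{eq:line}
\E\Bigl(\prod_{e\in E(V)\setminus E(\alpha)}\rho_e^{aa}\cdot
\sum_{b,c}\ip{\xi_b}{\xi_c}\prod_{e\in E(\alpha)}\rho_e^{bc}\Bigr)=\epsilon^2 .
\end{equation}

\subsection{The measures $\PP^a$}
By~\eqref{eq:diag}, the function $\rho_e^{aa}-1$ satisfies~\eqref{eq:box}. By Lemma~\ref{lem:box}, it is orthogonal to every bounded function of $M$ and of finitely many $\rho_{e'}$ with $e'\not\supset e$.

For finite $V$, weight the law of $(M,(\rho_e)_{e\in E(V)})$ by the density $\prod_{e\in E(V)}\rho_e^{aa}$. These laws are consistent: for $V\subset V'$, the factors indexed by $E(V')\setminus E(V)$ can be removed one at a time, in decreasing order of size. They define an exchangeable law $\PP^a$ for $(M,\rho)$, with expectation $\E^a$. Under $\PP^a$, the matrix $M$ has its original law, and almost surely all $\rho_e^{aa}$ are positive. With $a$ fixed, set
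$$
r_e^b=\rho_e^{ba}/\rho_e^{aa},\qquad r^b(\alpha)=\prod_{e\in E(\alpha)}r_e^b .
$$
Write $\prod_{e\in E(\alpha)}\rho_e^{bc}=\ip{f_b}{f_c}$. The sum in~\eqref{eq:line} is then $\norm{\sum_b\xi_b\otimes f_b}^2$. Projecting the second factor on $f_a$ yields
\begin{equation}\label{eq:small}
\E^a\Bigl\Vert\sum_br^b(\alpha)\xi_b\Bigr\Vert^2\leq\epsilon^2\qquad(\alpha\neq\emptyset).
\end{equation}

Write $b\sim c$ if $|\rho_e^{bc}|=\rho_e^{bb}=\rho_e^{cc}>0$ for all cells $e$. By the case of equality in the Cauchy--Schwarz inequality, this is a random equivalence relation on the set of letters $b$ with $b\sim b$. Under $\PP^a$, let $C$ be the class of $a$.

\begin{lemma}\label{lem:decay}
We have $\one_{b\notin C}\,r^b(\alpha)\to0$ in $\PP^a$-probability as $|\alpha|\to\infty$.
\end{lemma}

\begin{proof}
Let $q_e=\rho_e^{bb}/\rho_e^{aa}$, so that $q_e\geq|r_e^b|^2$. For disjoint cells $e_1,\dots,e_t$ of the same size, \eqref{eq:diag} gives
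$$
\E^a\bigl(\E^a(q_{e_1}\mid\CI)^t\bigr)=\E^a(q_{e_1}\cdots q_{e_t})\leq1 .
$$
As $t$ is arbitrary, $\E^a(q_e\mid\CI)\leq1$ for every $e$. The integrable function $g_e=\max(\log|r_e^b|,-1)$ satisfies $g_e\leq(q_e-1)/2$, with equality only if $|r_e^b|=q_e=1$. Therefore $\lambda_j=\E^a(g_{[j]}\mid\CI)\leq0$. On the event $\lambda_j=0$, we have $|r_e^b|=q_e=1$ for all cells of size $j$.

If $b\notin C$, it follows that some $\lambda_j$ is negative. For every such $j$, the sum of $g_e$ over the $j$-element subsets of $[s]$ tends to $-\infty$. For the other $j$, this sum is zero. Thus $r^b([s])\to0$ almost surely on this event, and we conclude by exchangeability.
\end{proof}

\begin{lemma}\label{lem:class}
We have $\E^a\norm{\sum_{b\in C}\xi_b}^2\leq2^{n_0+2}\epsilon^2$.
\end{lemma}

\begin{proof}
Take disjoint sets $\beta_1,\dots,\beta_{n_0}$ of size $s$, and let $\pi$ map $\beta_i$ to $i$. For $b\in C$ and $e\in E([n_0])$, let $\chi_e(b)$ be the product of $r^b_{e'}$ over the cells $e'\subset\bigcup_i\beta_i$ with $\pi(e')=e$. This number has modulus $1$. We claim that, pointwise,
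\begin{equation}\label{eq:max}
\Bigl\Vert\sum_{b\in C}\xi_b\Bigr\Vert\leq2\max_\alpha\Bigl\Vert\sum_{b\in C}r^b(\alpha)\xi_b\Bigr\Vert,
\end{equation}
where $\alpha$ ranges over the nonempty unions of the $\beta_i$.

If not, some linear functional $L$ takes the value $1$ on the left sum and has modulus at most $1/2$ on all the right sums. For words on the alphabet $C$, define $X_b(w)=L(\xi_b)\prod_e\chi_e(w_e)$. Then $|\sum_bX_b(w)|=1$ for every word, whereas $|\sum_bX_b(\ell(b))|\leq1/2$ for every line. This contradicts Lemma~\ref{lem:straus}.

By Lemma~\ref{lem:decay}, extending the right sums in~\eqref{eq:max} to all letters introduces an error tending to $0$ in probability as $s\to\infty$. The result follows from~\eqref{eq:small} and Fatou's lemma.
\end{proof}

\subsection{Summing over the classes}
For nonempty $S\subset[k]$, let $\Omega_S$ be the event that $S$ is a class of $\sim$. If $a,b\in S$, then $\PP^a$ and $\PP^b$ agree on $\Omega_S$. Indeed, their densities on $E(V)$ agree where $\rho_e^{aa}=\rho_e^{bb}$ for all $e\in E(V)$, and we let $V$ increase to $\N$.

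The events $\Omega_S$ with $a\in S$ form a partition modulo $\PP^a$. Choosing $a(S)\in S$, we get
\begin{align*}
\E\norm\xi^2=\sum_a\E^a\ip{\xi_a}{\xi}
&=\sum_S\E^{a(S)}\Bigl(\one_{\Omega_S}\Bigl\langle\sum_{b\in S}\xi_b,\xi\Bigr\rangle\Bigr)\\
&\leq2^k\,2^{1+n_0/2}\,\epsilon\,(\E\norm\xi^2)^{1/2},
\end{align*}
by Lemma~\ref{lem:class}. Together with~\eqref{eq:diag}, this proves Proposition~\ref{prop:common}.\qed

\section{Positivity}\label{sec:positivity}

Fix a stationary configuration. Let $(\zeta(v))_{v\in\CL}$ be the centered Gaussian process whose covariance is the inner product. Then $Z_a=(\zeta(J_a\mathbf e_i))_{i\geq1}$ is a random point of $\Omega$, with law $\gamma$.

\begin{proposition}\label{prop:positive}
If $\gamma(B)>0$, then $\PP(Z_1,\dots,Z_k\in B)>0$.
\end{proposition}

\subsection{An identity between traces}
The next lemma would be trivial if each $B_a$ were of trace class.

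\begin{lemma}\label{lem:trace}
Let $B_1,\dots,B_k$ be bounded operators on $H$, and assume that $\Theta=\sum_aJ_aB_aJ_a^*$ is of trace class. Then $\sum_aB_a$ is of trace class and has the same trace as $\Theta$.
\end{lemma}

\begin{proof}
The first assertion holds because $\sum_aB_a=\Lambda\Theta\Lambda^*$. Take the isometries $U_w$, $w\in W_{n_0}$, and finite rank projections $P_N$ increasing to the identity of their target space. Put
$$
X_a(w)=\tr(P_NU_wB_aU_w^*).
$$
For each line, there is an isometry $O_\ell$ defined on $\CL$ with $O_\ell J_a=U_{\ell(a)}$ for all $a$. Thus, as $N\to\infty$,
$$
\sum_aX_a(\ell(a))=\tr(P_NO_\ell\Theta O_\ell^*)\to\tr\Theta,
\qquad\sum_aX_a(\ell(1))\to\tr\sum_aB_a .
$$
There are finitely many lines. If the two limits were different, then dividing the $X_a$ by their difference would contradict Lemma~\ref{lem:straus} for large $N$.
\end{proof}

\subsection{Correcting the marginals}
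The duality in the following lemma resembles that in Voiculescu's theory of quasicentral approximate units~\cite{V}. We write $\norm\cdot_{\rm HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:correct}
Let $N\geq1$ and $\eta>0$, and let $D$ be the span of the vectors $(J_a-J_1)\mathbf e_i$ with $a\in[k]$ and $i\leq N$. There is a self-adjoint operator $R$ of finite rank on $\CL$ such that $I+R\geq0$, $I+R$ vanishes on $D$, and $\norm{J_a^*RJ_a}_{\rm HS}\leq\eta$ for every $a$.
\end{lemma}

\begin{proof}
The self-adjoint finite rank operators $R$ such that $I+R$ is nonnegative and vanishes on $D$ form a convex set $\mathcal R$. It contains $-P_D$, where $P_D$ is the projection on $D$. If the lemma fails, the image of $\mathcal R$ under $R\mapsto(J_a^*RJ_a)_a$ has positive Hilbert--Schmidt distance from $0$. By separation, there are self-adjoint Hilbert--Schmidt operators $B_a$ such that $\Theta=\sum_aJ_aB_aJ_a^*$ satisfies
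$$
\tr(\Theta R)\geq1\quad\text{for every }R\in\mathcal R.
$$
Taking $R=-P_D+t\,v\otimes v$ with $v\perp D$ and $t\to+\infty$, we find that $\ip{\Theta v}{v}\geq0$ on $D^\perp$. Taking $R=-P$, we find that $\tr(\Theta P)\leq-1$ for every finite rank projection $P\geq P_D$. So the compression of $\Theta$ to $D^\perp$ is nonnegative and has finite trace. As $D$ is finite dimensional, $\Theta$ is of trace class, and $\tr\Theta\leq-1$.

On the other hand, $J_a^*\Lambda^*=I$ for every $a$, so the range of $\Lambda^*$ lies in $D^\perp$. Hence $\sum_aB_a=\Lambda\Theta\Lambda^*\geq0$. Lemma~\ref{lem:trace} gives $\tr\Theta\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $\eta=\gamma(B)/(10k)$. Choose a uniformly continuous function $F$ of the first $N$ coordinates, with values in $[0,1]$, such that $\norm{\one_B-F}_{L^1(\gamma)}\leq\eta$. Let $R$ be given by Lemma~\ref{lem:correct}.

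For $0<t<1$, the operator $I+(1-t)R$ is at least $tI$ and differs from $I$ by an operator of finite rank. So there is a probability measure $\PP_t$, equivalent to $\PP$, under which $\zeta$ is centered Gaussian with this covariance.

Under $\PP_t$, the covariance of $Z_a$ has eigenvalues $1+\lambda_i$, with finitely many nonzero $\lambda_i$ and $\sum\lambda_i^2\leq\eta^2$. The relative entropy of its law with respect to $\gamma$ is
$$
\tfrac12\sum_i\bigl(\lambda_i-\log(1+\lambda_i)\bigr)\leq\eta^2/2 .
$$
By Pinsker's inequality, this law differs from $\gamma$ by at most $\eta$ on every measurable set. In particular, $\E_t|\one_B(Z_a)-F(Z_a)|\leq2\eta$.

Each of the first $N$ coordinates of $Z_a-Z_1$ has variance at most $4t$. Thus $\E_t|F(Z_a)-F(Z_1)|\leq\eta$ for small $t$, and then
$$
\PP_t(Z_1,\dots,Z_k\in B)\geq\gamma(B)-\eta-5k\eta>0 .
$$
Since $\PP_t$ is equivalent to $\PP$, the proposition follows.
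\end{proof}

\subsection{An example}\label{sec:example}
The conclusion of Proposition~\ref{prop:common} does not by itself imply Proposition~\ref{prop:positive}. Let $u_1,u_2,u_3$ be the basis of $\Z^3$ and let $u_0=0$. Let $g_x,g'_x$, $x\in\Z^3$, be independent centered Gaussians of variance $1/2$. The eight standard Gaussian families
$$
Z^{j\pm}=(g_x\pm g'_{x+u_j})_{x\in\Z^3},\qquad0\leq j\leq3,
$$
have the common component $g$. So they satisfy the inequality of Proposition~\ref{prop:common}, and they enter any nonempty open set together with positive probability.

The gradient of the Green function provides $c_1,c_2,c_3\in\ell^2(\Z^3)$ with $\sum_j(c_j(x)-c_j(x-u_j))=\one_{x=0}$. The series $\Phi_j(z)=\sum_xc_j(x)(z_x^2-1)$ converge in $L^2$, and
$$
\frac12\sum_{j=1}^3\bigl(\Phi_j(Z^{0+})+\Phi_j(Z^{0-})-\Phi_j(Z^{j+})-\Phi_j(Z^{j-})\bigr)=(g'_0)^2-\frac12 .
$$
Take a set of positive measure on which $|z_0|<1/10$ and each $\Phi_j$ varies by at most $1/10$. If it contained all eight points, the left side would have modulus at most $0.3$ and the right side at least $0.49$. This is the obstruction that Lemma~\ref{lem:trace} removes.

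\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Charts}
Fix $k$ and $d$. Call a family of subsets of $\Omega$ \emph{good} if there exist $n$ and $c>0$ such that, for any members $A_w$, $w\in W_n$, some line satisfies $\gamma(\bigcap_aA_{\ell(a)})\geq c$.

A \emph{chart} $\tau$ consists of integers $1\leq j\leq N$, integers $q_1,\dots,q_N\geq1$, and polynomials $F_1,\dots,F_j$ in $N$ variables with rational coefficients. There are countably many charts. Let $\CN(\tau)$ be the family of sets $A$ for which there exists $f=(f_1,\dots,f_N)$, with $f_s\in H_{q_s}$, such that
\begin{gather*}
|\E f_sf_t-\one_{s=t}|\leq1/j,\qquad|\E f_s^4-3|\leq1/j\qquad(s,t\leq N),\\
\norm{\one_A-F_i(f)}_2\leq2^{-i}\qquad(i\leq j).
\end{gather*}
The first half of the next proof is a qualitative form of the regularity lemma of De and Servedio~\cite{DS} for Gaussian polynomials.

\begin{lemma}\label{lem:chart}
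Let $(A_n)$ be a sequence in a stable family, with $\gamma(A_n)\geq\delta$. Then some good family $\CN(\tau)$ contains $A_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Take limits in $n$ along a nonprincipal ultrafilter. Let $\mathbf H_q$ be the Hilbert space of bounded sequences in $H_q$, modulo those tending to $0$. By fact~(a) of Section~\ref{sec:chaos}, multiplication is well defined on $\bigoplus_q\mathbf H_q$ and is continuous in bounded degree. For $q\geq1$, let $\mathbf P_q$ consist of the elements of $\mathbf H_q$ that are orthogonal to all products of an element of $\mathbf H_r$ and an element of $\mathbf H_{q-r}$, for $0<r<q$. By induction on $q$, the products of total degree at most $q$ of elements of $\mathbf P_1,\dots,\mathbf P_q$ span a dense subspace of $\mathbf H_0\oplus\dots\oplus\mathbf H_q$.

Let $(I_q(u_n))$ be a unit vector of $\mathbf P_q$. Since
$$
\E\bigl(I_q(u)I_r(g)I_{q-r}(h)\bigr)=q!\,\ip{u}{g\otimes h},
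$$
the norm of $u_n$ as an operator from $H^{\otimes r}$ to $H^{\otimes(q-r)}$ tends to $0$. Hence $\norm{u_n\otimes_ru_n}\leq\norm{u_n}_{\rm op}\norm{u_n}\to0$. By~(b), the fourth moments tend to $3$.

By stability, $(\one_{A_n})$ lies in the closure of $\bigoplus_q\mathbf H_q$. We can therefore choose orthonormal vectors $(f_{n,s})_n\in\mathbf P_{q_s}$, $s\geq1$, and rational polynomials $F_i$ such that
$$
\lim_n\norm{\one_{A_n}-F_i(f_{n,1},f_{n,2},\dots)}_2<2^{-i}\qquad(i\geq1).
$$
By~(c) and~(a), the sequence $(f_{n,s})_s$ converges to $\gamma$ in law and in moments. So $F_i$ converges in $L^2(\gamma)$ to a function with values in $\{0,1\}$. This limit is $\one_B$, with $\gamma(B)\geq\delta$ and $\norm{\one_B-F_i}_2\leq2^{-i}$.

Let $\tau_j$ be the chart given by $F_1,\dots,F_j$ and by $q_1,\dots,q_{N_j}$, where $N_j\geq j$ accommodates all the variables involved. Each $\CN(\tau_j)$ contains $A_n$ for infinitely many $n$. Suppose that none of these families is good.

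For every $j$, there are then arrays $(A_w)$ in $\CN(\tau_j)$, of arbitrarily large dimension, whose intersections along all lines have measure less than $1/j$. Choose functions $f_{w,s}$ witnessing that $A_w\in\CN(\tau_j)$. By Lemma~\ref{lem:ramsey}, we can restrict to a copy of $W_j$ in which the bounded matrices
$$
\bigl(\E f_{\ell(a),s}f_{\ell(b),t}\bigr)_{a,b\leq k;\ s,t\leq N_j}
$$
for different lines agree entrywise to within $1/j$. For $n\leq j$, regard $W_n$ as a subspace of $W_j$. Pass to a subsequence of $j$ along which all covariances $\E f_{w,s}f_{w',t}$ with $w,w'\in W_n$ converge, for every $n$. The limits are the Gram matrices of isometries $U_w$ defined on $H$, and they are the same on all lines, for all $n$. The case $n=1$ thus defines a stationary configuration.

Let $\bar F_i$ be the truncation of $F_i$ to $[0,1]$. On the line $\ell=W_1$,
$$
\E\prod_a\bar F_i(f_{\ell(a)})\leq1/j+k2^{-i}\qquad(j\geq i).
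$$
By~(c), the left side tends to $\E\prod_a\bar F_i(Z_a)$ as $j\to\infty$. Letting $i\to\infty$, we obtain $\PP(Z_1,\dots,Z_k\in B)=0$, contrary to Proposition~\ref{prop:positive}.
\end{proof}

\subsection{Lines}
The family $\{A\in\CA\colon\gamma(A)\geq\delta\}$ is covered by finitely many good families $\CN(\tau)$. Otherwise, we could enumerate the good families of this form and choose $A_n$ outside the first $n$ of them, contradicting Lemma~\ref{lem:chart}.

Color each word $w$ by a member of this finite cover containing $A_w$. Lemma~\ref{lem:ramsey} gives a large subspace on which all the $A_w$ belong to one good family. This proves the theorem for $m=1$ and every alphabet.

\subsection{Iteration}
Assume that the theorem holds for $m$, with constants $n_m$ and $c_m$. Let $U=[n_m]$, and let $V$ be a large set disjoint from $U$. For each code $s$ on $E(V)$, as in Section~\ref{sec:code}, choose an $m$-dimensional subspace $\CS(s)$ of $[k]^{E(U)}$ such that
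$$
A'_s=\bigcap_{u\in\CS(s)}A_{(u,s)}
$$
has measure at least $c_m$. These sets belong to a stable family that does not depend on $V$. By Lemma~\ref{lem:ramsey}, $\CS(s)$ equals a fixed $\CS$ on a large subspace of codes. Within this subspace, the case $m=1$ for the alphabet $[k]^{\CP(U)}$ gives a line along which the intersection of the $A'_s$ has measure bounded from below.

Let $\alpha\subset V$ be its wildcard. As $s$ runs through the line, the letters on the cells $e\cup e'$ with $\emptyset\ne e\subset\alpha$ and $e'\subset U$ run through all functions of $e'$. Hence the words $(u,s)$, with $u\in\CS$ and $s$ on the line, contain an $(m+1)$-dimensional subspace.\qed

\section{Proof of Theorem~\ref{th:returns}}

For a map $\varphi\colon E([n])\times[k]\to\Z^l$ and $w\in W_n$, write $\varphi(w)=\sum_e\varphi(e,w_e)$. Say that a system has \emph{property~(R)} if, for every set $A$ of positive measure and all $k,d,m$, there exist $n$ and $c>0$ such that every $\varphi$ admits an $m$-dimensional subspace $\CS$ with
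$$
\mu\Bigl(\bigcap_{w\in\CS}T^{-\varphi(w)}A\Bigr)\geq c .
$$
The one point system has this property, and the property passes to factors. We lift it through the tower following the scheme of Furstenberg~\cite{F}.

\subsection{Inverse limits}
Let $X$ be an inverse limit of systems $X_i$ with property~(R). For some $i$, the set
$$
A'=\bigl\{\E(\one_A\mid X_i)>1-1/(2|W_m|)\bigr\}
$$
has positive measure. Take $n$, $c$ and $\CS$ for $A'$. Over $\bigcap_{w\in\CS}T^{-\varphi(w)}A'$, the conditional measure of the corresponding intersection for $A$ is at least $1/2$. Thus $n$ and $c/2$ serve for $A$.

\subsection{Stable extensions}
Let $X=Y\times F$ be a stable extension, with group $G$, of a system $Y$ with property~(R). The map sending $y$ to the indicator of the fiber $A_y$ is measurable from $Y$ to $L^1(\nu)$, and so its law is tight. Hence there exist $\delta>0$ and a set $Y_0$ of positive measure whose fibers $A_y$ have measure at least $\delta$ and form a precompact family.

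The family $\{g^{-1}A_y\colon g\in G,\ y\in Y_0\}$ is uniformly approximated by finite unions of $G$-orbits. Its inverse image under $\theta$ is therefore stable. Let $n_1$ and $c_1$ be the constants of Theorem~\ref{th:main} for this family. Let $n$ and $c_2$ be the constants of property~(R) for $Y_0$ and the dimension $n_1$.

Given $\varphi$, we obtain an $n_1$-dimensional subspace $\CS_1$ such that the set $Y_1=\bigcap_{w\in\CS_1}S^{-\varphi(w)}Y_0$ has measure at least $c_2$. For $y\in Y_1$ and $w\in\CS_1$, the fiber of $T^{-\varphi(w)}A$ over $y$ is
$$
\sigma(\varphi(w),y)^{-1}A_{S^{\varphi(w)}y},
$$
which belongs to our family. For each such $y$, these fibers have an intersection of measure at least $c_1$ along some $m$-dimensional subspace of $\CS_1$. If $N$ is the number of these subspaces, then integrating in $y$ proves~(R) with $c=c_1c_2/N$.

\subsection{Sumsets}
We have shown that every stable tower has property~(R). Put $p_0=0$, and let $r$ and $c$ be the constants of~(R) for $m=1$ and the alphabet $\{0,\dots,k\}$. Let $x_1,\dots,x_r\in\N$, and write $x_\alpha=\sum_{i\in\alpha}x_i$. The function $\alpha\mapsto p_a(x_\alpha)$ is a multilinear polynomial of degree at most $d$ in the indicator of $\alpha$, with no constant term. Thus there is a map $\varphi$ with values in $\Z^l$ such that
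$$
p_a(x_\alpha)=\sum_{e\in E(\alpha)}\varphi(e,a).
$$
If $\ell$ is a line with wildcard $\alpha$, then $\varphi(\ell(a))-p_a(x_\alpha)$ does not depend on $a$. Property~(R) therefore provides a nonempty $\alpha\subset[r]$ with
$$
\mu\bigl(A\cap T^{-p_1(x_\alpha)}A\cap\dots\cap T^{-p_k(x_\alpha)}A\bigr)\geq c .
$$
This completes the proof.\qed

\end{document}
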